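\documentclass{amsart}
\usepackage{amssymb}

\subjclass[2020]{16W50, 16S50, 16N20}
\keywords{Group gradings, incidence algebras, Jacobson radical, Cartan determinant}

\title{Group gradings on incidence algebras of locally finite posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Question}{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}
\newtheorem{Example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\aug}{aug}

\begin{document}
\begin{abstract}
We determine the structure of the group gradings on the incidence algebra of any locally finite poset over an indecomposable commutative ring. Every grading has finite support, is continuous, and has a triangular form with group algebras of finite abelian groups on the diagonal. This was known for finite posets. When some element of the poset is comparable with all the others, we classify the gradings up to isomorphism by cosets and sets of characters, and we use this to disprove a conjecture of Santulo, Souza and Yasumura.

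We also prove that the Jacobson radical of a finite-dimensional graded algebra is graded whenever the characteristic does not divide the Cartan determinant.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{grading} of an algebra $A$ by a group $G$ is a decomposition $A=\bigoplus_{g\in G}A_g$ into submodules over the base ring, with $A_gA_h\subseteq A_{gh}$. Its \emph{support} is $\Supp A=\{g\mid A_g\ne0\}$. To find all gradings on an algebra which is not semisimple, one has to decide whether the radical is graded, and then to produce enough homogeneous idempotents.

For upper triangular matrices the answer is given in \cite{VZ,DKV}. Up to isomorphism every grading is \emph{good}, meaning that the matrix units are homogeneous. Incidence algebras have other gradings as well \cite{MS}. Santulo, Souza and Yasumura \cite[Theorem 1]{SSY} showed that a graded incidence algebra of a finite poset over a field is a block triangular algebra whose diagonal blocks are group algebras of finite abelian groups. They assumed that $G$ is abelian, or that the characteristic is zero or exceeds the dimension. Dos Santos and Yasumura \cite{DY} studied the products of the blocks for abelian $G$. The strongest result we know is due to Hindi and Sch\"utzer \cite{HS}. They obtain the triangular form for finite posets, all groups and all indecomposable commutative rings. They also classify these gradings, by invariants which include structure constants subject to polynomial conditions.

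Incidence algebras are defined for all locally finite posets, and many basic examples are infinite. For these, elementary gradings are classified in \cite{TS}; see also \cite{MS}, and \cite{SY} for a related family of infinite triangular algebras. Gradings which are not good occur naturally here too.

\begin{Example}
Order the positive integers by divisibility. Exchanging the primes $2$ and $3$ is an automorphism of this poset, and its eigenspaces form a $\mathbb Z_2$-grading on the incidence algebra over $\mathbb Q$. Each orbit with two elements contributes a diagonal block $\mathbb Q\mathbb Z_2$.
\end{Example}

In this paper we remove the finiteness assumption. The proof in \cite{SSY} starts from a minimal homogeneous idempotent, found by counting dimensions, and the one in \cite{HS} starts from an extremal element of the poset. Neither is available in general. Moreover, the matrix units no longer span the algebra, and nothing in the definition of a grading refers to infinite sums.

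Throughout, $R$ is a nonzero commutative ring which is \emph{indecomposable}, that is, its only idempotents are $0$ and $1$. We say that $R$ \emph{splits} a finite abelian group $H$ if $RH\cong R^{|H|}$. We write $I(X)$ for the incidence algebra over $R$, with the topology of pointwise convergence, and $N$ for the ideal of elements with zero diagonal. For $Y\subseteq X$ we put $e_Y=\sum_{x\in Y}e_{xx}$. Our main result is the following.

\begin{Thm}\label{main}
Let $X$ be a locally finite poset of any cardinality, and let $A=I(X)$ be graded by any group $G$. Then $\Supp A$ is finite, $N$ is graded, and the projections $A\to A_g$ are continuous.

Moreover, there are a partition of $X$ into finite antichains $X_i$, $i\in\mathcal E$, and finite abelian subgroups $H_i\subseteq G$ split by $R$, such that the following holds after conjugating the grading by an element of $1+N$.
\begin{enumerate}
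\item Each $e_i=e_{X_i}$ is homogeneous, and $e_iAe_i\cong RH_i$ as graded algebras.
\item Let $M_{ij}=e_iAe_j$. The relation $i\trianglelefteq j\iff M_{ij}\neq0$ is a locally finite partial order on $\mathcal E$.
\item Each $M_{ij}$ is a graded $(RH_i,RH_j)$-bimodule, and
\[
A_g=\prod_{i\trianglelefteq j}(M_{ij})_g\qquad\text{for all }g\in G.
\]
\end{enumerate}
\end{Thm}

In general, structure constants cannot be omitted from the classification \cite{HS}. We show that they can be, together with the polynomial conditions, as soon as $X$ has an element comparable with all the others. This covers every finite lattice, the divisibility poset, and the posets of finite subsets of a set and of finite-dimensional subspaces of a vector space over a finite field.

A \emph{$G$-datum} $\mathcal D$ consists of a set $\mathcal E$, cosets $C_i=g_iL_i$ ($i\in\mathcal E$) of finite abelian subgroups $L_i\subseteq G$ split by $R$, and sets $S_{ij}$ of characters of $L_{ij}=L_i\cap L_j$, such that:
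\begin{itemize}
\item[(D1)] only finitely many distinct cosets occur;
\item[(D2)] $S_{ii}=\{1\}$, the relation $S_{ij}\ne\emptyset$ is a locally finite partial order on $\mathcal E$, and some $o\in\mathcal E$ with $L_o=1$ is comparable with every index;
\item[(D3)] if $\lambda\in S_{ij}$ and $\mu\in S_{jk}$, then $S_{ik}$ contains every character of $L_{ik}$ which agrees with $\lambda\mu$ on $L_i\cap L_j\cap L_k$.
\end{itemize}
Two data are \emph{equivalent} if they are related by a composition of the following operations:
\begin{itemize}
\item renaming the indices;
\item \emph{translation} by $t\in G$, which replaces each $C_i$ by $C_it$, each $L_i$ by $t^{-1}L_it$, and each $\lambda\in S_{ij}$ by $l\mapsto\lambda(tlt^{-1})$;
\item \emph{twisting} by characters $\theta_i$ of $L_i$, which replaces $S_{ij}$ by $(\theta_i\theta_j^{-1})|_{L_{ij}}S_{ij}$.
\end{itemize}
In Section \ref{S_iso} we attach to $\mathcal D$ an explicit graded incidence algebra $A(\mathcal D)$.

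\begin{Thm}\label{class}
The assignment $\mathcal D\mapsto A(\mathcal D)$ is a bijection from equivalence classes of $G$-data to isomorphism classes of $G$-graded algebras $I(X)$, where $X$ is a locally finite poset having an element comparable with all the others.
\end{Thm}

As an application, the conjecture stated after \cite[Theorem 33]{SSY} is false (Section \ref{S_examples}).

Finally, the restriction on the characteristic in \cite{SSY} comes from Gordienko's theorem \cite[Corollary 3.3]{Gor}, by which the radical of a finite-dimensional graded algebra is graded if the characteristic is zero or exceeds the dimension; see \cite{Ch} for recent results of this type. The restriction was removed for block triangular matrices in \cite{DGK} and for incidence algebras in \cite{HS}. Over a field, both are instances of a general criterion. For a finite-dimensional unital algebra $\Lambda$ over a field $\mathbb F$, let $c(\Lambda)$ be the determinant of the Cartan matrix of $\Lambda\otimes_{\mathbb F}\overline{\mathbb F}$. Call $\Lambda$ \emph{split} if $\Lambda/J(\Lambda)$ is a product of matrix algebras over $\mathbb F$.

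\begin{Thm}\label{cartan}
Let $\Lambda$ be graded by any group $G$, and assume that $\operatorname{char}\mathbb F$ is zero or does not divide $c(\Lambda)$. Then $J(\Lambda)$ is graded. If $\Lambda$ is split, then
\[
\Lambda=(B_1\times\dots\times B_t)\oplus J(\Lambda),
\]
where the $B_i$ are graded subalgebras which are matrix algebras over graded division algebras. In this case:
\begin{enumerate}
\item if $\Lambda/J(\Lambda)\cong\mathbb F^n$, then $B_i\cong\mathbb FH_i$ for finite abelian subgroups $H_i\subseteq G$ split by $\mathbb F$;
\item if the quiver of $\Lambda$ has no oriented cycles, then, after renumbering, $\Lambda$ is block upper triangular with diagonal blocks $B_1,\dots,B_t$.
\end{enumerate}
\end{Thm}

A split algebra of finite global dimension has $c(\Lambda)=\pm1$, by a theorem of Eilenberg \cite{Eil}. So Theorem \ref{cartan} applies to all such algebras, in every characteristic. Among them are the structural matrix algebras, that is, the incidence algebras of finite preordered sets.

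\section{Preliminaries}

\subsection{Incidence algebras}
Let $X$ be a nonempty poset whose intervals are finite. The algebra $A=I(X)$ consists of all functions $a\colon X\times X\to R$ with $a(x,y)=0$ unless $x\le y$, multiplied as matrices. We have $e_{xx}ae_{yy}=a(x,y)e_{xy}$ for $x\le y$, and $A/N=R^X$. For a finite set $Y\subseteq X$ put
\begin{equation}\label{UY}
U_Y=\{a\in A\mid (Ae_YA)\,a\,(Ae_YA)=0\}.
\end{equation}
Thus $a\in U_Y$ if and only if $a(u,v)=0$ whenever $x\le u\le v\le y$ for some $x,y\in Y$. These ideals form a basis of neighbourhoods of $0$ for the topology of pointwise convergence, $R$ being discrete. The algebra $A$ is complete and Hausdorff, and each $A/U_Y$ is a free $R$-module of finite rank. A family in $A$ is summable if each $U_Y$ contains all but finitely many of its members.

Let $N^{(k)}=\bigcap_Y(N^k+U_Y)$ be the closure of $N^k$. Then $N^{(1)}=N$, $N^{(k)}N^{(l)}\subseteq N^{(k+l)}$, and each $U_Y$ contains some $N^{(k)}$. By the geometric series, $1+N$ is a group, so $N\subseteq J(A)$.

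\subsection{Graded rings and projective modules}
The component of degree $g$ of an element $a$ is denoted by $a_g$. The unit of a graded algebra has degree $1$. If $b,c$ are homogeneous and $bac=0$, then $ba_gc=0$ for all $g$. We use two classical results.

\begin{Lemma}[{\cite[Proposition 2.7]{Bass}}]\label{bass}
If $Q$ is a projective module over a ring $\Lambda$, not necessarily finitely generated, and $Q=J(\Lambda)Q$, then $Q=0$.\qed
\end{Lemma}

\begin{Lemma}[{see \cite[Chapter 2]{NVO} and \cite[Chapter 2]{EK}}]\label{wedderburn}
A finite-dimensional unital graded algebra over a field, with no nonzero nilpotent graded ideal, is a direct product of graded-simple algebras. Each factor is a matrix algebra $M_r(D)$ with homogeneous matrix units, whose upper left corner $D$ is a graded division algebra. Graded $D$-modules are free. Over an algebraically closed field, $D$ is a twisted group algebra of a finite subgroup of $G$.\qed
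\end{Lemma}

\subsection{Group algebras}
Write $\widehat H=\Hom(H,R^\times)$. It is standard that $R$ splits a finite abelian group $H$ if and only if $|H|\in R^\times$ and $R$ contains a primitive root of unity of order $\exp H$; see \cite[Section 3]{HS}. In that case the roots of unity of order dividing $\exp H$ form a cyclic group, and characters behave as they do over $\mathbb C$. Namely, $R$ splits every subgroup of $H$, characters of subgroups extend to $H$, the orthogonality relations hold, and the elements
\[
\varepsilon_\chi=|H|^{-1}\sum_{h\in H}\chi(h)^{-1}h,\qquad\chi\in\widehat H,
\]
form a basis of $RH$ consisting of orthogonal idempotents, with $h\varepsilon_\chi=\chi(h)\varepsilon_\chi$.

\section{Group gradings on incidence algebras}

Fix a $G$-grading on $A=I(X)$. We first find the partition of $X$, then prove continuity, and only then construct homogeneous idempotents.

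For $x\in X$, consider the homomorphism of graded algebras
\[
\pi_x\colon A\to RG,\qquad \pi_x(a)=\sum_{g\in G}a_g(x,x)\,g.
\]
Its kernel $K_x$ is a graded ideal. If $\aug\colon RG\to R$ is the augmentation, then $\aug\pi_x(a)=a(x,x)$. The comparison of supports and coefficients in the next proof is also used in \cite[Section 3]{HS}, for isomorphisms $I(X)\cong RG$.

\begin{Lemma}\label{local}
There is a finite abelian subgroup $H_x\subseteq G$ with $|H_x|\in R^\times$ such that $\pi_x(A)=RH_x$ and $\pi_x(e_{xx})=|H_x|^{-1}\sum_{h\in H_x}h$.
\end{Lemma}
\begin{proof}
Write $\pi_x(A)=\bigoplus_gI_gg$. The $I_g$ are ideals of $R$ with $I_1=R$ and $I_gI_h\subseteq I_{gh}$. Let $f=\pi_x(e_{xx})=\sum r_gg$, so that $r_g\in I_g$, $f^2=f$ and $\sum r_g=1$. From $e_{xx}ae_{xx}=a(x,x)e_{xx}$ we get
\begin{equation}\label{corner}
r\,fgf=rf\qquad(r\in I_g).
\end{equation}
The coefficient of $1$ is a trace on $RG$, so it is the same for $fgf$ and for $fg$. Hence
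\begin{equation}\label{coeff}
r\,r_{g^{-1}}=r\,r_1\qquad(r\in I_g).
\end{equation}

We claim that $r_1$ is a unit. Let $\mathfrak m$ be a maximal ideal of $R$. The set $H=\{g\mid I_g\not\subseteq\mathfrak m\}$ is a submonoid of $G$. For $g\in H$, \eqref{corner} gives $fgf\equiv f\not\equiv0$ modulo $\mathfrak m$. So $g\in\Sigma^{-1}\Sigma\Sigma^{-1}$, where $\Sigma$ is the finite set $\{h\mid r_h\neq0\}$. Thus $H$ is finite, and therefore a group. By \eqref{coeff}, $r_g\equiv r_1$ for $g\in H$, while $r_g\equiv0$ for $g\notin H$. So $|H|r_1\equiv1$ modulo $\mathfrak m$, which proves the claim.

Put $t_g=r_1^{-1}r_g\in I_g$. By \eqref{coeff}, $r=rt_{g^{-1}}$ for $r\in I_g$. In particular $t_g=t_gt_{g^{-1}}=t_{g^{-1}}$, so $t_g$ is idempotent and $I_g=Rt_g$. As $R$ is indecomposable, $t_g\in\{0,1\}$. Hence $H$ does not depend on $\mathfrak m$, and we have $\pi_x(A)=RH$, $f=r_1\sum_{h\in H}h$ and $|H|r_1=1$.

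By Maschke's theorem $(R/\mathfrak m)H$ is semisimple. It is a quotient of $A$, hence of $A/J(A)$, which is commutative. So $H$ is abelian.
\end{proof}

Write $x\sim y$ if $K_x=K_y$, and call the equivalence classes \emph{blocks}. The group $H_x=\Supp(A/K_x)$ depends only on the block of $x$.

\begin{Lemma}\label{blocks}
Let $B$ be the block of $x$. Then $B$ is finite,
\begin{equation}\label{average}
|H_x|\,(e_{xx})_1\equiv e_B\pmod N,
\end{equation}
and $a\mapsto(a(y,y))_{y\in B}$ has kernel $K_x$. In particular, $RH_x\cong R^B$ and $N$ is graded.
\end{Lemma}
\begin{proof}
Let $y,z\in X$ and suppose that $q=\pi_y(e_{zz})\ne0$. Since $RH_y$ is commutative,
\begin{equation}\label{eigen}
\pi_y(a)q=a(z,z)q\qquad(a\in A).
\end{equation}
So $Rq=RH_yq$ is a nonzero cyclic projective $R$-module. Its annihilator is generated by an idempotent, hence $Rq\cong R$. Applying \eqref{eigen} to the homogeneous elements of $K_y$, we get $K_y\subseteq K_z$. If the graded ideal $K_z/K_y$ of $RH_y$ contains $rh$, with $r\in R$ and $h\in H_y$, then $r1\in K_z$, so $r=0$. Therefore $y\sim z$.

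Let $b=|H_x|(e_{xx})_1$. For $y\notin B$ we have just seen that $e_{xx}\in K_y$, so $b\in K_y$. For $y\in B$, Lemma \ref{local} gives $b-1\in K_x=K_y$. This proves \eqref{average}.

The elements $q_y=\pi_x(e_{yy})$, $y\in B$, are orthogonal idempotents. They are nonzero because $e_{yy}\notin K_y=K_x$. Any $n$ of them span a free direct summand of $RH_x$ of rank $n$, so $B$ is finite. By \eqref{average}, the idempotent $\pi_x(e_B)$ lies in $\pi_x(1+N)$. It is thus invertible, and $\sum_{y\in B}q_y=1$. Now \eqref{eigen} gives $\pi_x(a)=\sum_{y\in B}a(y,y)q_y$, which determines $K_x$. Finally, $N=\bigcap_xK_x$.
\end{proof}

For infinite $X$, the ideal $N$ need not be nilpotent, and lifting idempotents requires a passage to the limit. The following lemma makes that possible.

\begin{Lemma}\label{traceideal}
For every block $B$, the ideal $Ae_BA$ is graded.
\end{Lemma}
\begin{proof}
Put $e=e_B$ and $T=AeA$. For a left $A$-module $M$, let $M^\sharp=M\otimes_RRG$, with the action
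\[
a\cdot(m\otimes g)=\sum_ha_hm\otimes hg.
\]
Since $A^\sharp=\bigoplus_{g,h}A_h\otimes hg$, the module $A^\sharp$ is free on the elements $1\otimes g$. So its direct summand $Q=(Ae)^\sharp$ is projective.

As $N$ is graded, $NQ=(Ne)^\sharp$, and $Q/NQ=(Ae/Ne)^\sharp$. By \eqref{average} there is $b\in A_1$ with $b\equiv e$ modulo $N$. On $Q/NQ$ the element $e$ acts as $b$ does, that is, as $b\otimes1$. This is the identity, because $A/N$ is commutative. Hence $Q=TQ+NQ$. The image of $N$ in $A/T$ lies in the radical, and $Q/TQ$ is projective over $A/T$. By Lemma \ref{bass}, $Q=TQ$.

The map $\mu\colon Q\to A$, $\mu(m\otimes g)=m_g$, is $A$-linear, since $(am)_{hg}=am_g$ for $a\in A_h$. Thus $\mu(Q)=T\mu(Q)\subseteq T$. In particular, $T$ contains all the homogeneous components of $e$, and so it is generated by them.
\end{proof}

\begin{Cor}\label{continuous}
The projections $A\to A_g$ are continuous, the ideals $N^{(k)}$ are graded, and $\Supp A$ is finite.
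\end{Cor}
\begin{proof}
Let $Y$ be a finite union of blocks. Then $Ae_YA$ is graded by Lemma \ref{traceideal}, and so is $U_Y$, by \eqref{UY}. These $U_Y$ form a basis of neighbourhoods of $0$, which gives the first two assertions.

Suppose that $g_1,g_2,\dots$ are distinct and $0\ne b^{(n)}\in A_{g_n}$. For $Y$ as above, $A/U_Y$ is a finitely generated graded $R$-module, so its support is finite. Hence $b^{(n)}\in U_Y$ for almost all $n$, and $b=\sum_nb^{(n)}$ exists. By continuity, $b_{g_n}=b^{(n)}$ for all $n$. This is impossible, since $b$ has finitely many nonzero components.
\end{proof}

Let $X_i$, $i\in\mathcal E$, be the blocks, let $H_i$ be their groups, and put $e_i=e_{X_i}$. A \emph{frame} is a summable family $(f_i)_{i\in\mathcal E}$ of orthogonal idempotents with sum $1$ and $f_i\equiv e_i$ modulo $N$. Conjugation by an element of $1+N$ takes frames to frames.

\begin{Lemma}\label{lift}
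There is $w\in1+N$ such that $we_iw^{-1}\in A_1$ for all $i$. Any two frames contained in $A_1$ are conjugate by an element of $A_1\cap(1+N)$.
\end{Lemma}
\begin{proof}
Let $(f_i)$ be a frame contained in $A_1+N^{(k)}$. By \eqref{average}, $(e_i)$ is such a frame for $k=1$. Put $b_i=(f_i)_1$ and $n_i=f_i-b_i$. By Corollary \ref{continuous}, both families are summable and $n_i\in N^{(k)}$. The component of degree $1$ of $f_if_j=\delta_{ij}f_i$ reads $b_ib_j+(n_in_j)_1=\delta_{ij}b_i$. So $b_ib_j\equiv\delta_{ij}b_i$ modulo $N^{(2k)}$. Let
\[
u=\sum_jb_jf_j=1-\sum_jn_jf_j\in1+N^{(k)}.
\]
Since $N^{(2k)}$ is closed, $b_iu\equiv b_if_i=uf_i$ modulo $N^{(2k)}$. Thus the frame $(uf_iu^{-1})$ is contained in $A_1+N^{(2k)}$.

Starting from $(e_i)$ and iterating, we obtain $u_m\in1+N^{(2^m)}$ for $m\ge0$. The products $u_m\cdots u_0$ converge to some $w\in1+N$, and $we_iw^{-1}\in A_1+N^{(k)}$ for all $i$ and $k$. The components of $we_iw^{-1}$ of degree other than $1$ therefore lie in $\bigcap_kN^{(k)}=0$.

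If $(f_i)$ and $(f_i')$ are frames in $A_1$, then $v=\sum_if_i'f_i$ lies in $1+N$ and in the closed subalgebra $A_1$, and $vf_i=f_i'v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first assertions are in Lemma \ref{blocks} and Corollary \ref{continuous}. Replace each $A_g$ by $w^{-1}A_gw$. This does not change the grading on $A/N$, so it does not change the maps $\pi_x$. Now every $e_i$ is homogeneous, and every $M_{ij}$ is graded.

Let $x\in X_i$. By \eqref{average}, $(e_{xx})_1$ is a unit of $e_iAe_i$. If $m\in e_iA$ is homogeneous and $e_{xx}m=0$, then $(e_{xx})_1m=0$, so $m=0$. Hence
\begin{equation}\label{faithful}
e_{xx}M\neq0\quad\text{for every nonzero graded $R$-submodule }M\subseteq e_iA.
\end{equation}
If $x$ is maximal in the finite set $X_i$, then $e_{xx}Ne_i=0$. So $e_iNe_i=0$ by \eqref{faithful}. Thus $X_i$ is an antichain, and $\pi_x$ restricts to a graded isomorphism $e_iAe_i\to RH_i$ by Lemma \ref{blocks}. This proves (1).

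If $i\trianglelefteq j$, then \eqref{faithful} shows that every element of $X_i$ is below some element of $X_j$. So $\trianglelefteq$ is transitive, and it is antisymmetric because the blocks are antichains. If $i\trianglelefteq k\trianglelefteq j$, then $X_k$ meets one of the finitely many intervals $[x,y]$ with $x\in X_i$ and $y\in X_j$. This proves (2).

Finally, $A=\prod M_{ij}$ and $(e_iae_j)_g=e_ia_ge_j$ for all $a\in A$, which gives (3).
\end{proof}

\begin{Cor}
If $G$ is torsion-free, or $X$ is a chain, then every $G$-grading on $I(X)$ is conjugate to a good grading.
\end{Cor}
\begin{proof}
The blocks are singletons, since they are antichains and $|X_i|=|H_i|$. So, after conjugation, each $Re_{xy}$ is graded. Being an indecomposable $R$-module, it lies in one degree.
\end{proof}

\begin{Remark}
The bimodule $M_{ij}$ lies in the graded subalgebra $I(X_i\cup X_j)$, whose poset is finite. So the descriptions of these bimodules in \cite[Theorem 2]{SSY} and \cite{HS} now apply to all locally finite posets.
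\end{Remark}

\section{The isomorphism problem}\label{S_iso}

We first describe graded isomorphisms for arbitrary $X$. For finite posets, compare \cite[Proposition 31]{SSY} and \cite{HS}.

\begin{Prop}\label{iso}
Let $A=I(X)$ and $A'=I(X')$ have gradings in the form of Theorem \ref{main}, and let $\varphi\colon A\to A'$ be a graded isomorphism. Then $\varphi$ is a homeomorphism. After composing it with conjugation by a unit of $A_1'$, there are isomorphisms of posets $\sigma\colon X\to X'$ and $\alpha\colon\mathcal E\to\mathcal E'$ such that
\[
\varphi(e_{xx})=e_{\sigma x,\sigma x},\qquad\sigma(X_i)=X'_{\alpha i},\qquad H_i=H'_{\alpha i},\qquad\varphi(M_{ij})=M'_{\alpha i,\alpha j}.
\]
\end{Prop}
\begin{proof}
An idempotent $f\in A'$ is congruent modulo $N'$ to some $e_Y$. It is conjugate to $e_Y$ by $fe_Y+(1-f)(1-e_Y)\in1+N'$. Hence the primitive idempotent $\varphi(e_{xx})$ is conjugate to $e_{\sigma x,\sigma x}$ for a unique $\sigma x\in X'$. The same applies to $\varphi^{-1}$, so $\sigma$ is a bijection. By \eqref{UY}, $\varphi(U_Y)=U_{\sigma Y}$ for finite $Y$, so $\varphi$ is a homeomorphism.

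Applying $\varphi$ to $e_{xx}ae_{xx}=a(x,x)e_{xx}$ gives $\varphi(a)(\sigma x,\sigma x)=a(x,x)$. Thus $\pi_{\sigma x}\varphi=\pi_x$, and $\sigma$ maps each block $X_i$ onto a block $X'_{\alpha i}$ with the same group. The $\varphi(e_i)$ form a frame in $A_1'$, so by Lemma \ref{lift} we may assume that $\varphi(e_i)=e'_{\alpha i}$. Then $\varphi(M_{ij})=M'_{\alpha i,\alpha j}$. In particular $\varphi(e_{xx})$ is diagonal, so it equals $e_{\sigma x,\sigma x}$. Since $x\le y$ if and only if $e_{xx}Ae_{yy}\neq0$, both $\sigma$ and $\alpha$ are isomorphisms of posets.
\end{proof}

Now let $\mathcal D$ be a $G$-datum. On the disjoint union $X(\mathcal D)=\bigsqcup_i\widehat L_i$ define
\begin{equation}\label{order}
\chi\le\psi\iff(\chi\psi^{-1})|_{L_{ij}}\in S_{ij}\qquad(\chi\in\widehat L_i,\ \psi\in\widehat L_j).
\end{equation}
For abelian $G$ and finite posets, this relation and the rule (D3) appear in \cite{DY}.

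\begin{Lemma}\label{transitive}
For arbitrary sets of characters $S_{ij}$, the relation \eqref{order} is transitive if and only if \textup{(D3)} holds.
\end{Lemma}
\begin{proof}
Clearly (D3) implies transitivity. Conversely, let $\lambda\in S_{ij}$ and $\mu\in S_{jk}$, and let $\nu\in\widehat L_{ik}$ agree with $\lambda\mu$ on $L_i\cap L_j\cap L_k$. Extend $\nu$ to $\chi\in\widehat L_i$. The characters $\chi\lambda^{-1}$ of $L_{ij}$ and $\mu$ of $L_{jk}$ agree on the intersection of these groups, so they have a common extension $\psi\in\widehat L_j$. Then $\chi\le\psi\le1_{L_k}$, and transitivity gives $\nu\in S_{ik}$.
\end{proof}

By this lemma and (D2), $X(\mathcal D)$ is a locally finite poset, and the element of $\widehat L_o$ is comparable with all the others. We grade its incidence algebra by letting it act on graded modules, as is done with graded flags in \cite{BD}.

Let $V_i\subseteq RG$ be the span of $C_i$. Grade $\Hom_R(V_j,V_i)$ by giving degree $cd^{-1}$ to the map which sends $d\in C_j$ to $c\in C_i$ and kills the rest of $C_j$. Degrees multiply under composition. The elements $g_i\varepsilon_\chi$, $\chi\in\widehat L_i$, form a second basis of $V_i$. Let $E_{\chi\psi}\colon g_j\varepsilon_\psi\mapsto g_i\varepsilon_\chi$ be the matrix units for these bases. For $\lambda\in\widehat L_{ij}$ put
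\[
W^\lambda_{ij}=\operatorname{Span}\{E_{\chi\psi}\mid\chi\in\widehat L_i,\ \psi\in\widehat L_j,\ (\chi\psi^{-1})|_{L_{ij}}=\lambda\}.
\]
This module does not depend on the representatives $g_i,g_j$.

\begin{Lemma}\label{atoms}
A submodule of $\Hom_R(V_j,V_i)$ spanned by some of the $E_{\chi\psi}$ is graded if and only if it is a sum of some of the $W_{ij}^\lambda$.
\end{Lemma}
\begin{proof}
For $l\in L_{ij}$ put $(\tau_lf)(v)=f(vl^{-1})l$. The operator $\tau_l$ preserves degrees, since $(cl)(dl)^{-1}=cd^{-1}$. Also $\tau_lE_{\chi\psi}=(\chi\psi^{-1})(l)E_{\chi\psi}$. So $W_{ij}^\lambda$ is the image of $\sum_l\lambda(l)^{-1}\tau_l$, and it is graded.

Conversely, let $(\chi\psi^{-1})|_{L_{ij}}=\lambda$. For $l'\in L_j$ we have
\[
E_{\chi\psi}(g_jl')=|L_i|^{-1}\sum_{l\in L_i}\psi(l')\chi(l)^{-1}g_il.
\]
The component of degree $g_ig_j^{-1}$ collects the terms with $l=l'$. It sends $g_jl$ to $|L_i|^{-1}\lambda(l)^{-1}g_il$ for $l\in L_{ij}$, and kills the rest of $C_j$. Evaluating it on the elements $g_j\varepsilon_{\psi'}$, we find that it equals
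\[
\frac{|L_{ij}|}{|L_i||L_j|}\sum_{(\chi'\psi'^{-1})|_{L_{ij}}=\lambda}E_{\chi'\psi'}.
\]
So a graded submodule which is spanned by matrix units and contains $E_{\chi\psi}$ contains $W_{ij}^\lambda$.
\end{proof}

Define
\[
A(\mathcal D)=\prod_{i,j}M_{ij},\qquad M_{ij}=\bigoplus_{\lambda\in S_{ij}}W_{ij}^\lambda,\qquad A(\mathcal D)_g=\prod_{i,j}(M_{ij})_g.
\]
The $E_{\chi\psi}$ identify this algebra with $I(X(\mathcal D))$. By (D1) only finitely many degrees occur, so $A(\mathcal D)$ is the direct sum of the $A(\mathcal D)_g$. For $l\in L_i$, the element $\sum_\chi\chi(l)E_{\chi\chi}$ is left multiplication by $g_ilg_i^{-1}$ on $V_i$, and has that degree. Hence $A(\mathcal D)$ is in the form of Theorem \ref{main}, with blocks $\widehat L_i$ and groups $H_i=g_iL_ig_i^{-1}$.

\begin{proof}[Proof of Theorem \ref{class}]
\emph{Every grading arises from a datum.} Let $A=I(X)$ be in the form of Theorem \ref{main}, and let $\omega\in X$ be comparable with all elements. As blocks are antichains, $\{\omega\}$ is a block $X_o$, and every other block lies entirely below or entirely above $\omega$. Put $g_o=1$.

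Let $i\vartriangleleft o$, and let $M'$ be the sum of the components $(M_{io})_g$ over a set of representatives of the cosets $H_ig$. Multiplication $RH_i\otimes_RM'\to M_{io}$ is bijective. Multiplying by $e_{xx}$, where $x\in X_i$, we get $M'\cong Re_{x\omega}\cong R$. Since $R$ is indecomposable, $M'$ lies in one degree $g_i$. So $M_{io}$ is freely generated over $RH_i$ by an element $m_i=\sum_{x\in X_i}c_xe_{x\omega}$ of degree $g_i$, and the $c_x$ are units. Symmetrically, for $o\vartriangleleft i$, the module $M_{oi}$ has a homogeneous generator $m_i=\sum_{x\in X_i}c_x^{-1}e_{\omega x}$, whose degree we call $g_i^{-1}$. Put $c_\omega=1$. Conjugating the grading by $\sum_xc_xe_{xx}$, we may assume that all $c_x=1$.

Put $L_i=g_i^{-1}H_ig_i$ and $C_i=g_iL_i$. Then $C_i=\Supp M_{io}$ or $C_i^{-1}=\Supp M_{oi}$, so (D1) follows from the finiteness of $\Supp A$. For $x\in X_i$ and $l\in L_i$, let $\chi_x(l)$ be the $(x,x)$ entry of $g_ilg_i^{-1}\in RH_i=e_iAe_i$. Then $x\mapsto\chi_x$ is a bijection $X_i\to\widehat L_i$. The linear maps
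\[
\rho\colon M_{ij}\to\Hom_R(V_j,V_i),\qquad e_{xy}\mapsto E_{\chi_x\chi_y},
\]
are injective and compatible with products.

We claim that they preserve degrees. On $M_{ii}$ this holds by the choice of $\chi_x$. For $i\vartriangleleft o$, the map $\rho(m_i)$ sends $1$ to $g_i$, so it has degree $g_i$. For $o\vartriangleleft i$, it sends $g_il$ to $\sum_\chi\chi(l)=|L_i|\delta_{l,1}$, so it has degree $g_i^{-1}$. Thus $\rho$ is a graded isomorphism on $M_{io}$ for $i\trianglelefteq o$, and on $M_{oi}$ for $o\trianglelefteq i$. Three cases cover all the nonzero $M_{ij}$.
\begin{itemize}
\item If $i\trianglelefteq o\trianglelefteq j$, then $M_{ij}=M_{io}M_{oj}$, and the claim follows.
\item Let $i\trianglelefteq j\trianglelefteq o$ and $a\in(M_{ij})_g$. For $m\in(M_{jo})_h$, the map $\rho(a)\rho(m)=\rho(am)$ has degree $gh$. The $\rho(m)$ span $\Hom_R(V_o,V_j)=V_j$, so $\rho(a)$ has degree $g$.
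\item If $o\trianglelefteq i\trianglelefteq j$, the same argument applies with $M_{oi}$ multiplying on the left.
\end{itemize}

By Lemma \ref{atoms}, $\rho(M_{ij})=\bigoplus_{\lambda\in S_{ij}}W_{ij}^\lambda$ for certain sets $S_{ij}$. Theorem \ref{main} gives (D2), and Lemma \ref{transitive} gives (D3). So we have a datum $\mathcal D$, and $\rho$ induces a graded isomorphism $A\cong A(\mathcal D)$.

\emph{Equivalent data give isomorphic algebras.} Translation is realized by the maps $V_i\to V_it$, $v\mapsto vt$. Twisting is realized by the maps $g_il\mapsto\theta_i(l)^{-1}g_il$, which send $g_i\varepsilon_\chi$ to $g_i\varepsilon_{\theta_i\chi}$. In both cases, conjugation by these maps preserves degrees and carries the modules $M_{ij}$ of one datum onto those of the other.

\emph{Isomorphic algebras have equivalent data.} Let $\varphi\colon A(\mathcal D)\to A(\mathcal D')$ be as in Proposition \ref{iso}, and rename the indices so that $\alpha$ is the identity. Then $L_o=L_o'=1$, and after translating both data we have $C_o=C_o'=\{1\}$. Comparing the supports of $M_{io}$ and $M'_{io}$, or of $M_{oi}$ and $M'_{oi}$, we get $C_i=C_i'$. Hence $L_i=C_i^{-1}C_i=L_i'$. On $M_{ii}$, the map $\varphi$ is a graded automorphism of $RH_i$, so it rescales the group elements by a character. Therefore $\sigma(\chi)=\theta_i\chi$ on $\widehat L_i$, for some $\theta_i\in\widehat L_i$. As $\sigma$ is an isomorphism of posets, \eqref{order} gives $S'_{ij}=(\theta_i\theta_j^{-1})|_{L_{ij}}S_{ij}$.
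\end{proof}

\section{Finite-dimensional algebras}

Recall that the Cartan matrix records the multiplicities of the simple modules as composition factors of the indecomposable projective modules. The next lemma carries over to graded algebras a classical fact of Dickson on group algebras: the dimension of a projective module is divisible by the order of a Sylow $p$-subgroup.

\begin{Lemma}\label{closed}
Let $\Lambda$ be a finite-dimensional graded algebra over an algebraically closed field $k$. If $J(\Lambda)$ is not graded, then $k$ has characteristic $p>0$ and $p$ divides $c(\Lambda)$.
\end{Lemma}
\begin{proof}
Let $I$ be the largest nilpotent graded ideal of $\Lambda$. By hypothesis $\Lambda/I$ is not semisimple. By Lemma \ref{wedderburn}, it has a factor $M_r(D)$, where $D$ is a twisted group algebra of a finite group $T$ and is not semisimple. By Maschke's theorem for twisted group algebras, $k$ has characteristic $p>0$ and $T$ has a nontrivial Sylow $p$-subgroup $P$. Since $k^\times$ is uniquely $p$-divisible, $H^2(P,k^\times)=0$. So the subalgebra of $D$ supported on $P$ is isomorphic to the local algebra $kP$, and $D$ is free over it on both sides. Consequently every finite-dimensional projective $D$-module has dimension divisible by $p$.

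As $I\cap\Lambda_1$ is nilpotent, the first diagonal matrix unit of $M_r(D)$ lifts to an idempotent $e\in\Lambda_1$. Then $e\Lambda e/eIe=D$. For a finite-dimensional $\Lambda$-module $M$ put $d(M)=\dim eM$. This function is additive on exact sequences.

Each $eI^s/eI^{s+1}$, where $s\ge0$ and $I^0=\Lambda$, is a graded $D$-module, hence free. If $Q$ is a direct summand of $\Lambda$, then $eI^sQ/eI^{s+1}Q$ is a direct summand of that $D$-module, hence projective. Summing over $s$, we see that $p$ divides $d(Q)$.

On the other hand, $W=D\otimes_{kP}k$ has dimension $[T:P]$. The $M_r(D)$-module $W^r$ is a $\Lambda$-module with $d(W^r)=[T:P]$, which is prime to $p$. So the values of $d$ on the simple modules form a vector which is nonzero modulo $p$. By the previous paragraph, the Cartan matrix annihilates this vector modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cartan}]
By Lemma \ref{closed}, the radical of $\Lambda\otimes\overline{\mathbb F}$ is graded. Hence so is $J=J(\Lambda)=\Lambda\cap J(\Lambda\otimes\overline{\mathbb F})$.

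Let $\Lambda$ be split. The existence of a graded subalgebra complementing a graded radical is known \cite{SVO}; we recall a proof. Suppose first that $J^2=0$. The Wedderburn--Malcev theorem gives an algebra section $s\colon\Lambda/J\to\Lambda$. Define a graded linear section by $s'(a)=s(a)_g$ for $a$ of degree $g$. Then $s(a)-s'(a)$ lies in $J$ and has no component of degree $g$. If $b$ has degree $h$, the component of degree $gh$ of $s(ab)=s(a)s(b)$ therefore reads $s'(ab)=s'(a)s'(b)$. In general, apply this to $\Lambda/J^2$. The preimage in $\Lambda$ of the complement is a split graded subalgebra with graded radical $J^2$, and we conclude by induction on the dimension.

By Lemma \ref{wedderburn}, the complement is a product $B=B_1\times\dots\times B_t$ of the stated form. Assertion (1) is Theorem \ref{main} for a finite antichain.

For (2), the hypothesis allows us to number the central primitive idempotents $z_1,\dots,z_n$ of $B$ so that $z_rJz_s=0$ for $r\ge s$. Let $r(i)$ be the largest $r$ with $z_r\in B_i$, and number the $B_i$ so that $r(i)$ increases with $i$. Let $f_i$ be the unit of $B_i$, and suppose that $f_iJf_j\ne0$. The left annihilator of $f_iJf_j$ in $B_i$ is a proper graded ideal, so it is zero. Thus $z_{r(i)}Jf_j\ne0$, which forces $r(i)<r(j)$, that is, $i<j$.
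\end{proof}

\section{Examples}\label{S_examples}

\subsection{Blocks need not be orbits.}
Let $R$ be a field of characteristic zero and let $X$ be finite. For abelian $G$, \cite[Theorem 33]{SSY} gives a set $\mathcal A\subseteq\operatorname{Aut}(X)$ such that $\sum_{\sigma\in\mathcal A}e_{\sigma x,\sigma x}$ is a positive multiple of $e_i$, for all $i$ and all $x\in X_i$. It is conjectured there that the same holds for every group. This would imply that the automorphisms of $X$ preserving every block act transitively on each block.

For a counterexample we use the square of Mermin and Peres \cite{Mer,Per}, which also serves to separate quantum from classical isomorphism of graphs \cite{AMR}. Let $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Q=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and let $G\subseteq\mathrm{GL}_4(\mathbb Q)$ be generated by the entries of
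\[
\begin{array}{ccc}
P\otimes1&1\otimes P&P\otimes P\\
1\otimes Q&Q\otimes1&Q\otimes Q\\
P\otimes Q&Q\otimes P&PQ\otimes QP.
\end{array}
\]
Each row and each column consists of commuting involutions. The product along the last column is $-1$, and the other five products are $1$.

Let the $L_i$ be the trivial group, the group $Z=\{\pm1\}$, the nine groups generated by $Z$ and an entry, and the six groups generated by $Z$ and a row or column. Take $C_i=L_i$. Take $S_{ij}=\{1\}$ if $L_i\subseteq L_j$, and $S_{ij}=\emptyset$ otherwise. This is a $G$-datum. Its poset consists of the characters of the $L_i$, ordered by extension.

Let $\sigma$ be an automorphism of this poset which preserves every block. The characters $\chi_L=\sigma(1_L)$ are compatible with restriction, so they assign a well-defined sign to each entry of the square. The product of the nine signs is $1$ when computed by rows, and $\chi_Z(-1)$ when computed by columns. So $\sigma$ fixes $1_Z$, although the block $\widehat Z$ has two elements. By Proposition \ref{iso}, passing to an isomorphic grading does not change this. Hence the conjecture fails, even for a poset with a least element.

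\subsection{The condition on the Cartan determinant is sharp.}
Let $\mathbb F$ have characteristic $p>0$, and let $n$ be any positive multiple of $p$. The algebra
\[
\Lambda=\mathbb F[y]/\big((y^p-1)^{n/p}\big)=\mathbb F[y]/\big((y-1)^n\big)
\]
is local and has $c(\Lambda)=n$. It is graded by the cyclic group of order $p$, the degree of $y$ being a generator. Its radical contains $y-1$ but not $1$, so it is not graded.

\subsection{Posets with no element comparable to all the others.}
Let $X=\{1,2,3,4\}$, where $1$ and $2$ lie below $3$ and $4$. Give $e_{13}$ a degree $g\ne1$, and give the other matrix units degree $1$. This good grading is not elementary (compare \cite{Jon}): the degrees cannot be written as $\deg e_{xy}=g_xg_y^{-1}$. By Proposition \ref{iso}, it is not obtained from the construction of $A(\mathcal D)$, even if the index $o$ is dropped from (D2). So the hypothesis on $X$ in Theorem \ref{class} cannot simply be removed.

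\begin{Question}
For which locally finite posets does every grading arise from the construction of $A(\mathcal D)$, with the requirement on $o$ dropped?
\end{Question}

\end{document}
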